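\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\DD{{\mathbb D}}
\def\cF{{\cal F}}
\def\cV{{\cal V}}
\newcommand{\B}{\hfill$\Box$}
\newcommand{\vn}{\par\medskip\noindent}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\bigskip\noindent\refstepcounter{para}{\bf (\thepara)}\ }

\begin{document}

\title{Minimal $p$-divisible groups and a concave sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Introduction.} Usually a $p$-divisible group $X$ cannot be recovered from its $p$-kernel. Oort proved in \cite{O} that over an algebraically closed field every isogeny class has a member which can, the {\it minimal} group $H(\beta)$:
\begin{center}
{\it if $X[p]\cong H(\beta)[p]$, then $X\cong H(\beta)$;}
\end{center}
see \ref{th}. We deduce this theorem from the Dieudonn\'e--Manin classification by means of one inequality.

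An isomorphism of $p$-kernels as above defines a valuation $v$ on the isocrystal of $X$. A computation modulo $p$ shows that
$$v(\cF x)+v(\cF^{-1}x)\le 2v(x).$$
Thus $i\mapsto v(\cF^ix)$ is a concave function on $\ZZ$. If $x$ lies in the part of slope $\lambda$, this function stays at bounded distance from $i\lambda$, so it is affine. This fact splits $X$ into isoclinic factors and identifies each of them.

\vn
{\bf Remark} (earlier proofs). We know of three approaches to the theorem.
\begin{description}
\item[Filtration.] In \cite{O} a slope filtration of $X$ is constructed by successive approximation, and a second approximation splits it. Both steps use duality and an explicit cyclic ordering of generators.
\item[Level torsion.] Vasiu bounds the level of truncation needed to determine a $p$-divisible group by its level torsion, and derives the theorem from this bound; see \cite{Va2}, Main Theorems A and B. The isoclinic case is in \cite{Va1}, 3.3.6.
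\item[Fundamental alcoves.] One lifts the isomorphism of $p$-kernels so that the two Frobenius maps differ by an element of an Iwahori subgroup. This element is then removed by $\sigma$-conjugation, using the structure of that subgroup, Lang's theorem and a passage to the limit. See \cite{GHKR}, 6.3.1 and Section 13, together with \cite{Vi}, \cite{He}, and \cite{Nie}, Theorems 1.3 and 1.4.
\end{description}
All three improve an approximate solution infinitely many times. The proof below has no such process. It does not lift the given isomorphism, it needs no duality and no induction on the number of slopes, and it treats all slopes alike, $0$ and $1$ included. Besides Dieudonn\'e theory we quote only the classification of isocrystals, which says nothing about lattices or $p$-kernels.

Two ingredients are borrowed. The function $v$ is Oort's, see \cite{O}, 2.5; he estimates $v(\cF x)$ from {\it below}, using the smallest slope. The recognition of an isoclinic minimal module in \ref{iso} is a known argument, see \cite{Yu}, Section 3 and \cite{LNV}, Proposition 5.17, and it uses the uniformizer of \cite{JO}, Section 5. What we have not found elsewhere is the pair of {\it upper} bounds in \ref{key} and their use in \ref{lin} and \ref{split}.

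\vn
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We write $W$ for its ring of Witt vectors, $K=W[1/p]$, and $\sigma$ for the Frobenius of $K$. A Dieudonn\'e module is a free $W$-module of finite rank with a $\sigma$-linear map $\cF$ and a $\sigma^{-1}$-linear map $\cV$ such that $\cF\cV=\cV\cF=p$. The covariant functor $\DD$ is an equivalence from $p$-divisible groups over $k$ to Dieudonn\'e modules, and $\DD(X[p])=\DD(X)/p\DD(X)$.

\section{Notations and statement of the theorem}

\para\label{notat}{\bf The minimal groups.} Let $m,n\ge 0$ be coprime integers, $h=m+n$ and $\lambda=n/h$. Let $Q_\lambda$ be the free $W$-module with basis $A_t$, where $t=0,\frac1h,\dots,\frac{h-1}{h}$. Define $A_t$ for all $t\in\frac1h\ZZ_{\ge0}$ by $A_{t+1}=pA_t$, and put
$$\cF A_t=A_{t+\lambda},\qquad \cV A_t=A_{t+1-\lambda}.$$
The group $H_{m,n}$ is given by $\DD(H_{m,n})=Q_\lambda$. This is the description in \cite{O}, 1.4, with the subscripts divided by $h$. (It is the one used in the proofs there. The cyclic presentation printed in 1.1 of the arXiv version gives a group which in general is only isogenous to $H_{m,n}$.)

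A Newton polygon $\beta$ is given by a finite family of such pairs $(m_j,n_j)$, repetitions being allowed. We write
$$h_j=m_j+n_j,\qquad \lambda_j=n_j/h_j,\qquad H(\beta)=\prod_j H_{m_j,n_j}.$$
A finite group scheme over $k$ is {\it minimal} if it is isomorphic to some $H(\beta)[p]$.

\para\label{th}{\bf Theorem} (Oort). {\it Let $\beta$ be a Newton polygon and $X$ a $p$-divisible group over $k$ with $X[p]\cong H(\beta)[p]$. Then $X\cong H(\beta)$. Consequently, two $p$-divisible groups over $k$ with isomorphic minimal $p$-kernels are isomorphic.}

\vn
Nothing is assumed about the Newton polygon of $X$.

\para\label{DM}{\bf The Dieudonn\'e--Manin classification.} We use it in the following form; see \cite{Ma}, Chapter II or \cite{De}, Chapter IV.

\vn
{\it Let $N$ be a finite-dimensional $K$-vector space with a $\sigma$-linear bijection $\cF$. Then $N=\bigoplus_{\lambda\in\QQ}N_\lambda$, where $\cF N_\lambda=N_\lambda$ and, if $\lambda=n/h$ in lowest terms with $h>0$, the space $N_\lambda$ has a basis of vectors fixed by}
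$$\Phi:=p^{-n}\cF^h.$$
Whenever we work in one $N_\lambda$, the letters $n$, $h$, $\Phi$ have this meaning. The next lemma is classical; we recall its proof.

\para\label{fixed}{\bf Lemma.} {\it A $W$-lattice $L\subset N_\lambda$ with $\Phi L=L$ has a basis of vectors fixed by $\Phi$.}

\vn
{\bf Proof.} Among the bases of $N_\lambda$ consisting of fixed vectors in $L$, take $y_1,\dots,y_d$ whose $W$-span has least colength in $L$. If this span is not $L$, there is a non-trivial relation $\sum\alpha_i\bar y_i=0$ in $L/pL$. Take a shortest one, say with $\alpha_1=1$. Applying $\Phi-1$ gives a shorter relation, so $\alpha_i^{p^h}=\alpha_i$ for all $i$. Then $p^{-1}\sum[\alpha_i]y_i$, with Teichm\"uller lifts $[\alpha_i]$, is a fixed vector in $L$. Substituting it for $y_1$ lowers the colength, a contradiction. \B

\section{A concave sequence}

\para\label{val}{\bf The function $v$.} Let $X$ be as in \ref{th}. Put $M=\DD(X)$ and $N=M[1/p]$, and fix an isomorphism, compatible with $\cF$ and $\cV$,
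$$M/pM\;\cong\;\bigoplus_j Q_{\lambda_j}/pQ_{\lambda_j}.$$
For $x\in M$ and $0\le t<1$, let $c_{j,t}(x)\in k$ be the coefficient of $A_t$ in the $j$-th component of $x \bmod p$; we put $c_{j,t}(x)=0$ if $t\notin\frac1{h_j}\ZZ$. By \ref{notat},
\begin{align}
c_{j,\,t+\lambda_j}(\cF x)&=c_{j,t}(x)^{p} &&\text{if } t+\lambda_j<1,\label{F}\\
c_{j,\,t+1-\lambda_j}(\cV x)&=c_{j,t}(x)^{1/p} &&\text{if } t+1-\lambda_j<1.\label{V}
\end{align}
For $x\in M\setminus pM$ define
$$v(x)=\min\{t\mid c_{j,t}(x)\ne0\text{ for some }j\}\in[0,1).$$
For each $j$ with $c_{j,v(x)}(x)\neq0$ we call $\lambda_j$ a {\it leading slope} of $x$. For $a\in\ZZ$ we put $v(p^ax)=a+v(x)$, and we give $p^ax$ the same leading slopes as $x$. Finally $v(0)=\infty$.

Thus every non-zero element of $N$ has at least one leading slope, and
$$M=\{x\in N\mid v(x)\ge0\}.$$
In particular $v$ is bounded below on every finitely generated $W$-submodule of $N$.

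\para\label{key}{\bf Lemma.} {\it If $\mu$ is a leading slope of a non-zero $x\in N$, then}
$$v(\cF x)-v(x)\;\le\;\mu\;\le\;v(x)-v(\cF^{-1}x).$$

\noindent
{\bf Proof.} We may assume $x\in M\setminus pM$. Let $t=v(x)$, and choose $j$ with $\lambda_j=\mu$ and $c_{j,t}(x)\ne0$. We show that $v(\cF x)\le t+\mu$.

If $t+\mu<1$, this follows from (\ref{F}). Suppose $t+\mu\ge1$. If $\cF x\notin pM$, then $v(\cF x)<1\le t+\mu$. Otherwise $\cF x=py$ with $y\in M$, so $x=\cV y$. Then (\ref{V}) gives $c_{j,\,t+\mu-1}(y)\ne0$, and hence $v(\cF x)=1+v(y)\le t+\mu$.

The same argument with $(\cF,\mu)$ and $(\cV,1-\mu)$ interchanged gives $v(\cV x)\le t+1-\mu$. As $\cV=p\cF^{-1}$, this is the second inequality. \B

\para\label{lin}{\bf Proposition.} {\it Let $x\in N_\lambda$ be non-zero. Then $v(\cF x)=v(x)+\lambda$, and $\lambda$ is the only leading slope of $x$.}

\vn
{\bf Proof.} For $i\in\ZZ$ put $a_i=v(\cF^ix)-i\lambda$. By \ref{key}, for every leading slope $\mu$ of $\cF^ix$,
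\begin{equation}\label{conc}
a_{i+1}-a_i\;\le\;\mu-\lambda\;\le\;a_i-a_{i-1}.
\end{equation}
So the sequence $(a_i)$ is concave.

It is also bounded below. Indeed, scale a $\Phi$-fixed basis of $N_\lambda$ by a power of $p$ so that its $W$-span $L$ contains $x,\cF x,\dots,\cF^{h-1}x$. For $q\in\ZZ$ and $0\le r<h$ we have $a_{qh+r}=v(\Phi^q\cF^rx)-r\lambda$, and $\Phi^q\cF^rx\in\Phi^qL=L$.

A concave sequence indexed by $\ZZ$ is constant if it is bounded below, since one non-zero difference would make it tend to $-\infty$ in one of the two directions. Hence $a_1=a_0$, and (\ref{conc}) with $i=0$ gives $\mu=\lambda$. \B

\section{Splitting by slopes and proof of the theorem}

We keep the notation of \ref{val} and put $M_\lambda=M\cap N_\lambda$. Let $r_\lambda$ be the number of indices $j$ with $\lambda_j=\lambda$. By \ref{lin}, if $N_\lambda\ne0$ then $\lambda$ is one of the $\lambda_j$.

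\para\label{split}{\bf Proposition.} $M=\bigoplus_\lambda M_\lambda$.

\vn
{\bf Proof.} Suppose some element of $M$ has a component outside $M$. Multiplying by a suitable positive power of $p$, we find elements $x_\lambda\in M_\lambda$, not all in $pM$, whose sum is in $pM$. Let $t=\min_\lambda v(x_\lambda)<1$, and choose $j$ such that $c_{j,t}(x_\lambda)\ne0$ for some $\lambda$. For any such $\lambda$ we have $v(x_\lambda)=t$, so $\lambda_j$ is a leading slope of $x_\lambda$, and $\lambda=\lambda_j$ by \ref{lin}. Thus exactly one term of $\sum_\lambda c_{j,t}(x_\lambda)$ is non-zero. This contradicts $\sum_\lambda x_\lambda\in pM$. \B

\para\label{iso}{\bf Proposition.} {\it If $N_\lambda\ne0$, then $M_\lambda\cong(Q_\lambda)^{s_\lambda}$ for some $s_\lambda\le r_\lambda$.}

\vn
{\bf Proof.} Choose integers $a,b$ with $an+bh=1$, and let $\pi=p^b\cF^a$. This is a semilinear bijection of $N_\lambda$ commuting with $\Phi$, and
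\begin{equation}\label{pi}
\pi^h=p\,\Phi^a,\qquad \pi^n=\cF\,\Phi^{-b}.
\end{equation}
For non-zero $x\in N_\lambda$, both parts of \ref{lin} together give
$$v(\Phi x)=v(x),\qquad v(\pi x)=v(x)+\tfrac1h,\qquad v(x)\in\tfrac1h\ZZ.$$
Since $M_\lambda=\{x\in N_\lambda\mid v(x)\ge0\}$, it follows that
$$\Phi M_\lambda=M_\lambda,\qquad \pi M_\lambda=\{x\in N_\lambda\mid v(x)>0\},\qquad \pi^hM_\lambda=pM_\lambda.$$
By \ref{fixed} we can choose $\Phi$-fixed elements $B_1,\dots,B_s\in M_\lambda$ whose classes form a $k$-basis of $M_\lambda/\pi M_\lambda$. For each $i$ the $\pi^iB_l$ give a basis of $\pi^iM_\lambda/\pi^{i+1}M_\lambda$. So the $\pi^iB_l$ with $0\le i<h$ and $1\le l\le s$ give a basis of $M_\lambda/pM_\lambda$, and they form a $W$-basis of $M_\lambda$. By (\ref{pi}),
$$p\cdot\pi^iB_l=\pi^{i+h}B_l,\qquad \cF(\pi^iB_l)=\pi^{i+n}B_l.$$
Hence sending $A_{i/h}$ in the $l$-th copy of $Q_\lambda$ to $\pi^iB_l$ defines an isomorphism of Dieudonn\'e modules $(Q_\lambda)^s\to M_\lambda$.

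Finally, if $x\in M_\lambda$ has $v(x)=0$, then by \ref{lin} we have $c_{j,0}(x)\ne0$ for some $j$ with $\lambda_j=\lambda$. So $x\mapsto(c_{j,0}(x))_{\lambda_j=\lambda}$ embeds $M_\lambda/\pi M_\lambda$ linearly in $k^{r_\lambda}$, and $s\le r_\lambda$. \B

\para{\bf Proof of \ref{th}.} By \ref{split} and \ref{iso} we have $M\cong\bigoplus_\lambda(Q_\lambda)^{s_\lambda}$ with $s_\lambda\le r_\lambda$, where $s_\lambda=0$ if $N_\lambda=0$. The modules $M$ and $\DD(H(\beta))=\bigoplus_\lambda(Q_\lambda)^{r_\lambda}$ have the same rank, because they are isomorphic modulo $p$. Therefore $s_\lambda=r_\lambda$ for all $\lambda$, and $X\cong H(\beta)$. \B

\section{Some comments}

\para{\bf Remark.} Minimality enters through the weights $t$ in \ref{notat}. On each summand $\cF$ shifts them by a constant, and the weights of a basis all lie in the half-open interval $[0,1)$. The second property is what allows us to read $v$ modulo $p$, and it gives the inequality $v(\cF x)<1$ in the proof of \ref{key}.

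\para{\bf Remark.} The function $p^{-v}$ is a norm on $N$, that is, a point of the building of ${\rm GL}(N)$. Cornut and Nicole \cite{CN}, inspired by Oort's notion of minimality, describe the points of the building which Frobenius displaces least. The step from \ref{key} to \ref{lin} resembles the principle that in non-positive curvature an invariant path without corners is an axis. This is only an analogy, and none of that theory is used above. Valuations with $v(\cF x)=v(x)+\lambda$ on an isoclinic isocrystal also occur in \cite{LNV}, Section 5.

\para{\bf Remark.} The converse, that a non-minimal $p$-kernel never determines its $p$-divisible group, is a separate theorem. It is announced in \cite{O}, 4.1 and proved in \cite{O2}, and we do not reprove it. Nor do we recover the extensions of \ref{th} to other reductive groups which the method of fundamental alcoves provides.

\end{document}
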